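# A short local proof of the Dorfmeister–Neher theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof that a hypersurface of $S^7$ with six distinct constant principal curvatures is homogeneous. A short computation with a triangular $5\times5$ matrix shows that the connection coefficients of a principal frame can take only finitely many values. They are therefore constant, and the hypersurface is an open part of an orbit. No global theory of isoparametric hypersurfaces is used.

## 1. Introduction

We prove that isoparametric hypersurfaces with $(g,m)=(6,1)$ are homogeneous, in the following form.

**Theorem (Dorfmeister–Neher).** *Let $x:M^6\to S^7$ be a connected immersed hypersurface with six distinct constant principal curvatures. Then $x(M)$ is an open subset of an orbit of a compact connected subgroup of $SO(8)$. If $M$ is complete, in particular if it is compact, then $x(M)$ is the whole orbit.*

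By the classification of homogeneous hypersurfaces [HL, TT], this orbit is congruent to a principal orbit of the isotropy representation of $G_2/SO(4)$. We do not use that classification.

### Previous proofs

The original proof [DN] is algebraic and takes 70 pages. The later proofs study the shape operators $\cos t\,A+\sin t\,B$ at a point of a focal submanifold. Münzner [Mü] showed that the spectrum of this pencil does not depend on $t$. Homogeneity is equivalent to its *kernel* not depending on $t$ ([DN], [M1, Proposition 4.2]).

Miyaoka [M2, M3] argues that the kernel is constant by using the Gauss equation, sign changes along curvature circles, and global symmetries relating the two focal submanifolds.

Siffert [S], who disputes part of that argument, gave the simplest earlier proof known to me. She classifies the isospectral pencils with spectrum $\{0,\pm\sqrt3,\pm1/\sqrt3\}$ through a long sequence of lemmas on spectral projectors and block matrices. There are six such pencils. Three have a moving kernel, so the kernel criterion requires a further argument to exclude them.

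The recent proof of Qian and Tang [QT] for $(g,m)=(6,2)$ also passes through the constant kernel. It uses Euler classes of plane bundles and does not treat $m=1$.

### What is new

Our proof rests on one statement of linear algebra.

**Lemma.** *Let $A$ be a real diagonal $5\times5$ matrix with distinct diagonal entries. There are only finitely many real symmetric matrices $B$ for which the characteristic polynomial of $\cos t\,A+\sin t\,B$ is independent of $t$.*

For the spectrum above, the Lemma follows from Siffert's classification. The new contributions are the following two simplifications.

1. **Finiteness alone implies homogeneity** (§2). There is no need to decide which pencils occur geometrically. This removes the kernel criterion, the exclusion of moving kernels, and all global arguments. Even the values of the principal curvatures are not needed.

2. **Finiteness has a short direct proof** (§3). We choose a unitary basis that makes $A-\mathrm iB$ triangular and retains its symmetry. Two traces and one determinant then settle the problem.

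The isospectrality argument in §2 is Münzner's. That constant connection coefficients give an orbit is É. Cartan's moving-frame principle; their sufficiency here is also noted in a comment in the arXiv source of [M2]. Passing to $A-\mathrm iB$ and separating cases by its nilpotency index follows [S]. The trace identities (4) are familiar from the study of numerical ranges [DGHPZ, PW]. All these steps are proved below.

## 2. Proof of the Theorem from the Lemma

Passing to the universal cover, we may assume that $M$ has a global unit normal $\nu$ and a smooth orthonormal frame $e_1,\dots,e_6$ of principal vectors, with principal curvatures $\lambda_1,\dots,\lambda_6$. Regard $x,\nu,e_j$ as $\mathbb R^8$-valued functions, and write $\partial_j$ for the derivative along $e_j$. Then

$$
\partial_jx=e_j,\qquad \partial_j\nu=-\lambda_je_j,\qquad
\partial_je_i=\sum_k\Gamma_{ji}^k e_k+\delta_{ij}(\lambda_i\nu-x), \tag{1}
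$$

where $\Gamma_{ji}^k=\langle\partial_je_i,e_k\rangle$.

### Step 1. The functions $\Gamma_{ji}^k$ are constant

Fix $i$, write $\lambda_i=\cot\theta$ with $0<\theta<\pi$, and put

$$
y=\cos\theta\,x+\sin\theta\,\nu,\qquad \eta=-\sin\theta\,x+\cos\theta\,\nu .
$$

By (1),

$$
\partial_jy=\sin\theta\,(\lambda_i-\lambda_j)\,e_j,\qquad
\partial_j\eta=-\sin\theta\,(1+\lambda_i\lambda_j)\,e_j. \tag{2}
$$

So $y$ has constant rank $5$. Near any point $o\in M$ it is a submersion onto a $5$-dimensional submanifold $Y\subset S^7$, and its fibres are integral curves of $e_i$. The tangent space of $Y$ is spanned by the $e_j$ with $j\ne i$. Its normal plane in $S^7$ has the orthonormal basis $\eta,e_i$.

If $\zeta$ is a normal field of $Y$ along the map $y$, the shape operator of $\zeta$ sends $\partial_jy$ to the tangential part of $-\partial_j\zeta$. In the basis $(e_j)_{j\ne i}$, the shape operators of $\eta$ and $e_i$ are therefore the symmetric matrices

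$$
A=\operatorname{diag}\left(\frac{1+\lambda_i\lambda_j}{\lambda_i-\lambda_j}\right)_{j\ne i},
\qquad
B=\left(\frac{\Gamma_{ji}^k}{\sin\theta\,(\lambda_j-\lambda_i)}\right)_{j,k\ne i}. \tag{3}
$$

The matrix $A$ is the same at every point of $M$. Its diagonal entries are distinct, because $\lambda\mapsto(1+\lambda_i\lambda)/(\lambda_i-\lambda)$ is injective.

Now move along the fibre through $o$. The point $y(o)$ and the normal plane there stay fixed. Since $\partial_i\eta\neq0$ by (2), the vector $\eta$ sweeps out an arc of the unit circle in that plane. By (3), the shape operators of all normals in this arc have the same eigenvalues. Thus the characteristic polynomial of $\cos t\,A+\sin t\,B(o)$ is constant for $t$ near $0$. By analyticity in $t$, it is constant for all $t$.

By the Lemma, the continuous function $B$ takes only finitely many values on $M$. As $M$ is connected, $B$ is constant. Hence $\Gamma_{ji}^k$ is constant for $j,k\ne i$.

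The remaining coefficients vanish. We have $\Gamma_{ji}^i=0$ because $|e_i|=1$. For $k\ne i$ we have $\Gamma_{ii}^k=0$, because along a fibre $e_i$ stays in the fixed normal plane, which is orthogonal to $e_k$. Since $i$ was arbitrary, all $\Gamma_{ji}^k$ are constant.

### Step 2. The hypersurface is open in an orbit

Let $\Phi:M\to O(8)$ be the matrix with columns $x,e_1,\dots,e_6,\nu$. Choose orthonormal coordinates in $\mathbb R^8$ so that $\Phi(o)=I$. By Step 1, equations (1) read $\partial_j\Phi=\Phi X_j$ with *constant* matrices $X_j\in\mathfrak{so}(8)$. Applying $[e_i,e_j]=\sum_k(\Gamma_{ij}^k-\Gamma_{ji}^k)e_k$ to $\Phi$ gives

$$
[X_i,X_j]=\sum_k(\Gamma_{ij}^k-\Gamma_{ji}^k)X_k .
$$

So the $X_j$ span a Lie subalgebra $\mathfrak h$. Let $H\subset SO(8)$ be the corresponding connected subgroup, and let $G$ be its closure. Since $\Phi^{-1}d\Phi$ takes values in $\mathfrak h$, we have $\Phi(M)\subset H$. Therefore

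$$
x(M)=\Phi(M)\,x(o)\subset G\,x(o).
$$

The group $G$ is not transitive on $S^7$. Indeed, $G$ normalizes $\mathfrak h$ by continuity, so the function $\xi\mapsto\dim(\mathfrak h\xi)$ is constant on each $G$-orbit. But $X_jx(o)=\partial_jx(o)$ and $X_jy(o)=\partial_jy(o)$, so this function equals $6$ at $x(o)$ and $5$ at $y(o)$.

It follows that $G\,x(o)$ is a compact connected hypersurface, and $x:M\to G\,x(o)$ is a local isometry. Its image is open, and it is onto if $M$ is complete. ∎

## 3. Proof of the Lemma

### Step 1. Reduction to a nilpotent matrix

Let $B$ be as in the Lemma. Taking $t=\pi$ shows that $A$ and $-A$ have the same spectrum. This spectrum is therefore $\{0,\pm a,\pm b\}$ with $a>b>0$. Put

$$
N=\tfrac12(A-\mathrm iB),\qquad z=e^{\mathrm it},\qquad
L(z)=zN+z^{-1}N^*=\cos t\,A+\sin t\,B .
$$

Then $N$ is complex symmetric, $A=N+N^*$, and $\det L(z)=0$.

It suffices to show that $N$ lies in one of finitely many unitary similarity classes. Indeed, suppose two solutions $B,B'$ give $N'=UNU^*$ with $U$ unitary. Then $U$ commutes with $A$, so it is diagonal. Hence the real matrices $B$ and $B'=UBU^*$ have the same entries up to sign.

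For each $j\ge0$, the Laurent polynomial $\operatorname{tr}L(z)^{j+1}$ is constant. Its coefficient of $z^{j+1}$ gives $\operatorname{tr}N^{j+1}=0$, so $N$ is nilpotent. Its coefficient of $z^{j-1}$ gives

$$
\operatorname{tr}(N^jN^*)=0\qquad(j\ge2). \tag{4}
$$

Write $\cong$ for unitary similarity. Let $S(w_1,\dots,w_n)$ be the matrix of size $n+1$ with superdiagonal $w_1,\dots,w_n$ and zeros elsewhere. Conjugation by a diagonal unitary matrix shows that its class depends only on the moduli $|w_j|$.

Let $k$ be the largest integer with $N^k\ne0$, so that $1\le k\le4$. If $k=1$, then $N$ maps $(\ker N)^\perp$ into $\ker N$. The singular value decomposition then exhibits $N$ as an orthogonal sum of blocks $S(\sigma)$ and a zero block. The spectrum of $N+N^*$ forces

$$
N\cong S(a)\oplus S(b)\oplus0 .
$$

From now on, assume $k\ge2$.

### Step 2. A symmetric triangular form

Write $f\cdot f'=f^Tf'$ for the complex *bilinear* product. Only one Jordan block of $N$ can have size at least $3$, so $N^k$ has rank one. Since it is symmetric,

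$$
N^k=c\,f_1f_1^T
$$

for some $c\ne0$ and some unit vector $f_1$. From $N^{k+1}=0$ we get $Nf_1=0$, and then $N^kf_1=0$ gives $f_1\cdot f_1=0$. Thus $f_1$ and $f_5:=\bar f_1$ are orthonormal. Their orthogonal complement $V$ is the complexification of a real $3$-space.

In the decomposition $\mathbb Cf_1\oplus V\oplus\mathbb Cf_5$, the first column of $N$ vanishes. So does the last row, because $f_5^*N=(Nf_1)^T=0$. The middle block $K:V\to V$ is therefore nilpotent, and it is symmetric for the bilinear product.

Choose a unit vector $f_2\in V$ with $Kf_2=0$ and $f_2\cdot f_2=0$. If $K\neq0$, any unit vector in the image of its last nonzero power will do. If $K=0$, any isotropic unit vector will do. Put $f_4=\bar f_2$, and let $f_3\in V$ be a real unit vector orthogonal to $f_2$ and $f_4$. As before, the first column and last row of $K$ vanish in the basis $f_2,f_3,f_4$. Its central entry vanishes by nilpotency.

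So $N$ is strictly upper triangular in the unitary basis $f_1,\dots,f_5$. Its $(j,l)$ entry is $f_{6-j}\cdot Nf_l$, so it is also symmetric about the antidiagonal:

$$
N=\begin{pmatrix}
0&p&r&s&u\\
0&0&q&v&s\\
0&0&0&q&r\\
0&0&0&0&p\\
0&0&0&0&0
\end{pmatrix}.
$$

In terms of the matrix units $E_{jl}$ of this basis,

$$
\begin{aligned}
N^2&=pq\,(E_{13}+E_{35})+q^2E_{24}+(pv+qr)(E_{14}+E_{25})+(2ps+r^2)E_{15},\\
N^3&=pq^2(E_{14}+E_{25})+p\,(pv+2qr)E_{15},\\
N^4&=p^2q^2E_{15}.
\end{aligned}\tag{5}
$$

### Step 3. Three equations

By construction $N^k=cE_{15}$. So (4) with $j=k$ gives $u=0$. Then (4) with $j=3$ and $j=2$ gives

$$
pq^2\bar s=0, \tag{6}
$$

$$
2pq\bar r+q^2\bar v+2(pv+qr)\bar s=0. \tag{7}
$$

The third equation comes from $\det L(z)=0$. In the order $f_1,f_5,f_2,f_3,f_4$,

$$
L(z)=\begin{pmatrix}0&R\\R^*&C\end{pmatrix},\qquad
R=\begin{pmatrix}zp&zr&zs\\ \bar z\bar s&\bar z\bar r&\bar z\bar p\end{pmatrix},\qquad
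C=zK+\bar zK^*.
$$

Laplace expansion along the first two rows and columns gives $\det L(z)=w^*Cw$, where $w$ is the cross product of the two rows of $R$. Explicitly,

$$
w=(\bar d,\ |s|^2-|p|^2,\ d)^T,\qquad d=p\bar r-r\bar s .
$$

Hence $\operatorname{Re}(z\,w^*Kw)=0$ whenever $|z|=1$. This means $w^*Kw=0$, that is,

$$
d\,\bigl(vd+2q(|s|^2-|p|^2)\bigr)=0. \tag{8}
$$

### Step 4. Solving the equations

**Case $k=4$.** By (5), $pq\ne0$. So (6) gives $s=0$, and (7) gives $v=-2\bar pr/\bar q$. Substituting in (8) yields

$$
p^2\bar p\,\bar r\,(|r|^2+|q|^2)=0 .
$$

Thus $r=v=0$ and $N=S(p,q,q,p)$. The positive eigenvalues of $N+N^*$ are $b=|p|$ and $a=\sqrt{|p|^2+2|q|^2}$. These determine the class of $N$.

**Case $k=3$.** By (5), $p\ne0$, $q=0$ and $v\ne0$. So (7) gives $s=0$, and then (8) gives $r=0$. Thus $N\cong S(p,v,p)\oplus0$. The characteristic polynomial of $N+N^*$ is

$$
\lambda^5-(2|p|^2+|v|^2)\lambda^3+|p|^4\lambda .
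$$

Hence $|p|^2=ab$ and $|v|=a-b$, which determine the class of $N$.

**Case $k=2$.** By (5), $q=0$, $pv=0$ and $2ps+r^2\ne0$.

If $v\ne0$, then $p=0$ and $r\ne0$, and (8) gives $s=0$. Thus $N\cong S(r,r)\oplus S(v)$. The spectrum of $N+N^*$ gives $\{\sqrt2\,|r|,|v|\}=\{a,b\}$, which leaves two classes.

If $v=0$, then $K=0$, so in Step 2 we may take $f_3$ to be any real unit vector of $V$. Choose it orthogonal to the real and imaginary parts of $Nf_5\in V$. Then $r=f_3\cdot Nf_5=0$. Multiplying $f_1,f_2$ by $e^{\mathrm i\alpha},e^{\mathrm i\beta}$, and $f_5,f_4$ by the conjugate factors, multiplies $p$ by $e^{\mathrm i(\beta-\alpha)}$ and $s$ by $e^{-\mathrm i(\alpha+\beta)}$. So we may assume $p,s\ge0$. Now $N+N^*$ kills $f_3$ and interchanges the planes spanned by $f_1,f_5$ and by $f_2,f_4$, through the matrix

$$
\begin{pmatrix}p&s\\s&p\end{pmatrix}.
$$

Hence $p+s=a$ and $|p-s|=b$, which leaves two choices of $(p,s)$.

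In every case, $a$ and $b$ determine the unitary similarity class of $N$ up to finitely many possibilities. This proves the Lemma, and with it the Theorem. ∎

**Remark.** The last two choices of $(p,s)$ are equivalent under $f_2\leftrightarrow f_4$. The cases $k=1,2,3,4$ therefore give $1,3,1,1$ classes respectively, in agreement with Siffert's list of six pencils.
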